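# The Space Cost of Simulating Black-White Pebbling in Resolution

Claude

*Autonomous unpublished manuscript*

## Abstract

The space needed to refute a substituted pebbling formula in resolution is at most the black pebbling price of its graph and, for suitable substitutions, at least the black-white pebbling price, up to constant factors. These prices can be quadratically far apart. Nordström (2010) showed that resolution matches the smaller price on graphs realizing this gap, and asked whether it does so on all graphs.

We answer this question in the negative and determine the worst case. If a graph has black-white pebbling price $s$, its pebbling formulas can be refuted in clause space $O(s^2/\log s)$, and some graphs of bounded indegree require $\Omega(s^2/\log s)$. For graphs of size polynomial in $s$ we prove a lower bound of $\Omega(s\log s/\log\log s)$, matching the largest known gap between the two games. The lower bounds hold for every nonconstant substitution function other than a conjunction of literals. We also show that bounded labelled pebblings can be quadratically weaker than black-white pebblings, which settles a second question of Nordström.

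## 1 Introduction

Pebble games model the memory used by a computation whose dependencies form a directed acyclic graph (DAG). Black pebbles stand for computed values. The white pebbles of Cook and Sethi [CS76] stand for guesses that must be verified later.

**Definition 1.1 (Pebble games).** Let $G$ be a DAG with a unique sink $z$. A *black-white pebbling* starts from the empty graph, places or removes one pebble per move, and ends with a single black pebble on $z$. A vertex carries at most one pebble. Black pebbles may be removed and white pebbles placed freely. Placing a black pebble on $v$, or removing a white one from $v$, requires pebbles on the set $\mathit{pred}(v)$ of immediate predecessors. The price $\textit{BW-Peb}(G)$ is the least number of pebbles that suffices, and $\textit{Peb}(G)$ is the same quantity without white pebbles.

The game enters proof complexity through the formulas of Ben-Sasson and Wigderson [BW01].

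**Definition 1.2 (Pebbling contradictions).** The *rule* $v\langle W\rangle$ is the clause $v\vee\bigvee_{u\in W}\overline u$. The formula $Peb_G$ consists of $\overline z$ and the *pebbling axioms* $v\langle \mathit{pred}(v)\rangle$ for all vertices $v$.

For a nonconstant $f:\{0,1\}^d\to\{0,1\}$, let $v[f]$ and $\overline v[f]$ be fixed CNF representations of $f(v_1,\dots,v_d)$ and its negation, with at most $2^d$ clauses each. Put $(C\vee D)[f]=\{C'\vee D' : C'\in C[f],\,D'\in D[f]\}$. Applying this substitution to every clause gives $Peb_G[f]$.

Write $Sp(F\vdash 0)$ for the clause space of refuting $F$ in resolution. For graphs of bounded indegree and binary exclusive or,

$$\Omega(\textit{BW-Peb}(G))\le Sp(Peb_G[\oplus]\vdash0)\le O(\textit{Peb}(G))\le O(\textit{BW-Peb}(G)^2).$$

The first inequality is due to Ben-Sasson and Nordström [BN08, BN11]. The second comes from simulating black pebblings [BIW04]. The third is due to Meyer auf der Heide [Mey81], and Kalyanasundaram and Schnitger [KS91] showed that it is tight. For graphs with black-white price $O(s)$ and size polynomial in $s$, the largest known black price is $\Omega(s\log s/\log\log s)$ [Wil88, KS91].

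Nordström [Nor10] proved that the graphs of [KS91], in both size regimes, have refutations in total space $O(s)$. His tool is *labelled pebbling*, which transforms a set of rules from $\emptyset$ to $\{z\langle\emptyset\rangle\}$. A move adds a pebbling axiom, adds a resolvent of two rules, or erases a rule. The pebbling is *$(\mu,K)$-bounded* if it holds at most $\mu$ rules at a time, all with $|W|\le K$.

He asked whether total space $O(\textit{BW-Peb}(G))$ always suffices (Open Question 1), and whether $(O(s),O(1))$-bounded pebblings can simulate all black-white pebblings in space $s$ (Open Question 2). Jaser and Torán [JT26] recently listed the clause space version of the first question as open. They proved lower bounds in terms of $\textit{Peb}(G)$ for the weaker system of negative resolution.

### 1.1 Our Results

Our first result is that resolution improves on the quadratic bound for every graph.

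**Theorem 1.3.** *Fix a nonconstant function $f$. Every single-sink DAG $G$ with $\textit{BW-Peb}(G)=s\ge2$ satisfies $Sp(Peb_G[f]\vdash0)=O(s^2/\log s)$.*

Our second result shows that this is optimal, and gives lower bounds for smaller graphs as well.

**Theorem 1.4.** *There is an $\epsilon>0$ such that for all integers $s,q\ge2$ with $q\le\epsilon s/\log s$ there is an explicit single-sink DAG $G$ of indegree at most $4$ and size $s^{O(1)}q^{O(q)}$, with $\textit{BW-Peb}(G)\le s$, such that*

$$Sp(Peb_G[f]\vdash0)=\Omega(qs)$$

*for every nonconstant $f$ that is not a conjunction of literals.*

The condition on $f$ is necessary. For a conjunction of literals, $Peb_G[f]$ is equivalent, axiom by axiom and after flipping variables, to a Horn formula. For bounded indegree it then has a refutation in constant clause space.

Taking $q=\Theta(s/\log s)$ and $q=\Theta(\log s/\log\log s)$ gives the following.

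**Corollary 1.5.** *Fix $f$ as in Theorem 1.4, for instance binary or, or binary exclusive or.*

1. *The maximum of $Sp(Peb_G[f]\vdash0)$ over graphs with $\textit{BW-Peb}(G)\le s$ is $\Theta(s^2/\log s)$. This order is attained by graphs of indegree at most $4$ and size $2^{O(s)}$.*
2. *Some graphs of indegree at most $4$, size $s^{O(1)}$ and black-white price at most $s$ require clause space $\Omega(s\log s/\log\log s)$.*

Lower bounds on clause space also hold for total space, so Open Question 1 of [Nor10] has a negative answer. So does Open Question 2.

**Theorem 1.6.** *For every fixed $K$ and all large $s$ there is a single-sink DAG of indegree at most $4$ and black-white price at most $s$ on which every $(\mu,K)$-bounded labelled pebbling has $\mu=\Omega(s^2)$.*

For $K\ge4$ this is optimal by [Mey81], since black pebblings give bounded labelled pebblings.

### 1.2 Organization of This Paper

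Section 2 sketches the ideas and Section 3 collects the tools. Theorem 1.3 is proved in Section 4, and Theorems 1.4 and 1.6 in Section 5. Section 6 lists open problems.

## 2 Outline of Constructions and Proofs

### 2.1 Gaining Many Pebbles per Level of Recursion

The simulation in [Mey81] stores one pebble configuration and calls a subproblem that needs one pebble fewer. This gives $s$ levels of cost $O(s)$ each. A rule with $k$ premises expands to $2^{O(k)}$ clauses, so at each level resolution can also afford rules with $k=\Theta(\log s)$ premises. We use them to gain $\Omega(k)$ pebbles per level.

The obstacle is that a pebbling may carry information forwards in time in some stretches and backwards in others. We sweep each stretch in its own direction, and join the stretches at places where $O(k)$ vertices determine the whole configuration.

### 2.2 Graphs on Which Resolution Cannot Use White Pebbles

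Our graphs follow the plan of [KS91]. A block passes its inputs through a recursively constructed core. It also feeds them into a side structure whose first layer depends on the outputs of the core. With white pebbles on that layer, the side structure can be pebbled first. Without them, one must either keep the inputs while crossing the core, or recompute them while retaining the progress already made.

In [KS91] the side structures are paths, which is what [Nor10] exploits. We use one structure of at least logarithmic width, so that the corresponding rules are too large to store.

Resolution can still process a wide rule one assignment at a time, and refutations may be too long for one random restriction to remove all wide clauses. We therefore choose restrictions adaptively. Each produces a refutation for a shorter chain of blocks that uses fewer clauses.

## 3 Preliminaries

### 3.1 Resolution and Derivations of Rules

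A refutation is a sequence of clause sets, starting from $\emptyset$ and ending with a set containing the empty clause. Each step downloads an axiom, erases a clause, or adds a resolvent [ABRW02]. The clause space is the size of the largest set.

We allow weakening, which does not change the minimum space. Assigning or identifying variables does not increase space. An unsatisfiable formula on $n$ variables has a refutation in space $n+O(1)$ [ET01].

We identify a vertex $u$ with the *fact* $u\langle\emptyset\rangle$. For a set $\Gamma$ of rules, always including the pebbling axioms, we say that $v$ is *derivable from $\Gamma$ in space $\sigma$* if $\Gamma[f]\cup\overline v[f]$ has a refutation in clause space $\sigma$.

**Lemma 3.1.** *Let $M_0=\emptyset,M_1,\dots,M_n$ be sets of rules with $|M_i[f]|\le\mu$. Suppose that for each $u\langle W\rangle\in M_i\setminus M_{i-1}$ we have $u\notin W$ and $u$ is derivable from $\Gamma\cup M_{i-1}\cup W$ in space $\sigma$. If $v$ is derivable from $\Gamma\cup M_n$ in space $\sigma$, then it is derivable from $\Gamma$ in space $\sigma+2\mu+O(1)$.*

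*Proof.* Let $D$ be a clause of $u\langle W\rangle[f]$. The partial assignment falsifying $D$ satisfies $W[f]$ and $\overline u[f]$. Restrict the given refutation by it, and then restore the falsified literals. This derives $D$ from $(\Gamma\cup M_{i-1})[f]$ in space $\sigma+O(1)$. Derive the new clauses of $M_i[f]$ in this way while keeping $M_{i-1}[f]$, and then erase the clauses no longer needed. $\square$

### 3.2 Terms, Worlds and Runs

Let $f$ be as in Theorem 1.4. There are $y^1,y^2\in f^{-1}(1)$ and $y^0\in f^{-1}(0)$ with $y^0_i\in\{y^1_i,y^2_i\}$ for all $i$. Otherwise $f^{-1}(1)$ would be closed under mixing coordinates, and hence a subcube.

For a DAG $D$ with sink $z$, let $D^{\times2}$ have two copies of each vertex, all four copies of each edge, and a new sink fed by the two copies of $z$. We assign the variables of both copies of a vertex together, using the *true values* and *false values*

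$$\mathbb T=\{y^1,y^2\}^2,\qquad \mathbb F=(\{y^0\}\times\{y^1,y^2\})\cup(\{y^1,y^2\}\times\{y^0\}).$$

Each variable is either constant on $\mathbb T\cup\mathbb F$, or takes both Boolean values on $\mathbb T$ and both on $\mathbb F$.

A *term* $T$ specifies a set $T(v)\subseteq\mathbb T\cup\mathbb F$ for every vertex $v$. This set either is everything, or omits at least one true value and at least one false value. In the second case $T$ *mentions* $v$. The *width* of $T$ is the number of vertices it mentions, and the *empty term* has width $0$. A vertex $v$ is *black* in $T$ if $T(v)$ contains no true value. An assignment *kills* $T$ at $v$ if it gives $v$ a value outside $T(v)$.

A *world* with target $z$ assigns values to all vertices so that the false ones form a directed path ending in $z$. A term *covers* a world that does not kill it, and a set of terms covers the worlds covered by its members.

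A *run* is a sequence $M_0,\dots,M_\tau$ of sets of terms with two properties:

- $M_\tau$ consists of the empty term.
- For each $t$, the paths of all worlds covered by $M_t$ but not by $M_{t-1}$ start at the same vertex.

Its *space* is $\max_{t<\tau}|M_t|$.

**Lemma 3.2.** *A refutation of $Peb_{D^{\times2}}[f]$ in clause space $\sigma$ yields a run on $D$ with $M_0=\emptyset$ and space at most $\sigma$.*

*Proof.* Assign $y^0$ to the new sink and discard the satisfied clauses. For every other clause $C$, let $T(v)$ be the set of values that falsify all literals of $C$ belonging to $v$. This is a term, and it covers exactly the worlds falsifying $C$. Erasures and inferences cover no new worlds. A world can falsify an axiom only if that axiom belongs to a copy of the first vertex of its path. In the last set, keep only the empty term. $\square$

The next two lemmas adapt standard devices: random assignments eliminate wide clauses (as in [Ben09]), and Hall's theorem limits the vertices on which few clauses depend (compare [BN08, BN11]).

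**Lemma 3.3.** *Suppose that $m(15/16)^\gamma<1$. Consider at most $m$ terms, each with at least $\gamma$ designated vertices that it mentions. One can choose a true and a false value for every vertex so that each term has a designated vertex, its* killer*, at which both values kill it.*

*Proof.* Choose all values independently and uniformly. Each designated vertex is a killer with probability at least $1/16$, and a union bound applies. $\square$

**Lemma 3.4.** *For any set $\mathcal A$ of terms there is a set $S$ of at most $|\mathcal A|$ vertices such that each path $Q$ to the target is of exactly one of the following kinds. The kind depends only on $Q\cap S$.*

- Open: *some assignment to $S$ that is false exactly on $Q\cap S$ kills all of $\mathcal A$.*
- Shut: *every world with path $Q$ is covered by a term of $\mathcal A$ that mentions only vertices of $S$.*

*Proof.* Let $\mathcal A'\subseteq\mathcal A$ be maximal such that its terms together mention at most $|\mathcal A'|$ vertices, and call this vertex set $S'$. By maximality and Hall's theorem, the other terms can be matched to distinct vertices that they mention outside $S'$. Let $S$ consist of $S'$ and the matched vertices.

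A matched term can be killed at its vertex by a true value and also by a false value. So $Q$ is open if some assignment to $S'$ that is false exactly on $Q\cap S'$ kills $\mathcal A'$, and $Q$ is shut otherwise. $\square$

## 4 Simulating Black-White Pebblings in Resolution

Fix $f$ of arity $d$ and a black-white pebbling of $G$ in space $s$. Put $k=\lceil(\log_2 s)/(6d)\rceil$. Any $O(s)$ facts, together with $3k+1$ rules having at most $3k$ premises each, expand to $O(s)$ clauses.

### 4.1 Tasks and Their Ranks

Regard each pebble, from its placement to its removal, as a separate *node*. Let $A_t$ be the set of nodes *alive* at time $t$. The *home* $h(u)$ of a black node is the time of its placement, and that of a white node is the last time at which it is alive. The *parents* of $u$ are the nodes on the immediate predecessors of its vertex at time $h(u)$.

We will repeatedly use that a node is alive during an interval of times containing its home.

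Order the nodes linearly, following a topological order of $G$, and write $X_{<u}$ for the nodes of $X$ smaller than $u$. It suffices to derive the final node on the sink from the pebbling axioms of the DAG of nodes. Identifying nodes on the same vertex then gives a refutation of $Peb_G[f]$.

For $a\le h(v)\le b$, the *task* $(a,b,v)$ on the *window* $[a,b]$ is to derive the goal $v$ from the hypotheses $(A_a\cup A_b)_{<v}$. Its *cost* is the space needed. A task is *trivial* if $b\le a+1$. It then costs $O(s)$, because all parents of $v$ are hypotheses.

A *band* is an interval in the order of nodes. It is *thick* on $[a,b]$ if it contains at least $k$ nodes of $A_t$ for every $a<t<b$.

A *layering* for a nontrivial task is a partition of the nodes into bands such that all bands below the band of the goal are thick. A thick band has weight $1$ if it lies below the goal, $2$ if it contains the goal, and $3$ if it lies above. Other bands have weight $0$. The *rank* of the task is the largest total weight of a layering, and lies between $0$ and $3s/k$.

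**Lemma 4.1.** *If all trivial tasks and all tasks of rank greater than $\rho$ cost at most $\kappa$, then every task of rank $\rho$ costs at most $\kappa+O(s)$.*

By downward induction on the rank, every task costs $O(s^2/k)$. The task of deriving the final node on the full time interval has no hypotheses, so Theorem 1.3 follows.

### 4.2 Proof of Lemma 4.1

Fix a task of rank $\rho$ with window $[a_0,b_0]$, and an optimal layering for it. Let $I$ be the band of its goal. All windows below lie within $[a_0,b_0]$, so thick bands remain thick.

A task with its goal below $I$ is trivial or has rank greater than $\rho$: the band of the new goal goes from weight $1$ to weight $2$, and no weight decreases. Hence any node below $I$ that is alive during $[a_0,b_0]$ is derivable in space $\kappa$ from the nodes below $I$ in $A_{a_0}\cup A_{b_0}$. We keep the latter nodes as permanent hypotheses.

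Before solving a task, we can therefore derive and store those of its hypotheses that lie below $I$, at an extra cost of $O(s)$. From now on we consider only goals in $I$, include this extra cost, and write $A_t$ for $A_t\cap I$.

Let $\eta(t)$ be the $k$th smallest and $\theta(t)$ the $k$th largest node of $A_t$. If $|A_t|<k$, put $\eta(t)=+\infty$ and $\theta(t)=-\infty$. A task $(a,b,v)$ costs at most $\kappa+O(s)$ if it is trivial or satisfies one of these conditions:

- **(E1)** $v<\theta(t)$ for all $t\in(a,b)$.
- **(E2)** $\eta(t)<\theta(t')$ for all $t,t'\in(a,b)$.

Under (E1), splitting $I$ just above $v$ creates a band of weight $3$. Under (E2), $I$ splits into two thick bands of total weight at least $3$. In either case the rank exceeds $\rho$.

**Summaries.** Consider a task $(a,b,v)$, whose hypotheses are available throughout. A *checkpoint* is a time $c\in[a,b]$ together with a set $C\supseteq A_c$ of $O(s)$ nodes. A set $M$ of rules *summarizes* $(c,C)$ at cost $\psi$ if every $u\in C_{<v}\cup\{v\}$ with $h(u)\le c$ is derivable from $M\cup C_{<u}$ in space $\psi$.

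The empty set summarizes $(a,A_a)$ at the cost of a trivial task. A summary of $(b,A_b)$ solves the task.

**Claim 4.2.** *Let $(c,C)$ and $(c',C')$ be checkpoints with $c\le c'$. Suppose that every node of $C$ is alive at some time $\le c'$, and every node of $C'$ at some time $\ge c$. If $M$ summarizes $(c,C)$ at cost $\psi$ and all tasks on $[c,c']$ cost at most $\psi$, then $M$ summarizes $(c',C')$ at cost $\psi+O(s)$.*

*Proof.* Let $u\in C'_{<v}\cup\{v\}$ have $h(u)\le c'$, and assume $C'_{<u}$. Derive and store the nodes of $C_{<u}$ in increasing order, and then derive $u$. Let $x$ be the next node.

- If $h(x)\le c$, then $x\in C\cup\{v\}$ and the summary applies.
- If $c<h(x)\le c'$, use the task $(c,c',x)$.
- If $h(x)>c'$, then $x\neq u$ and $x\in A_{c'}$, so $x$ is among the assumptions.

Lemma 3.1 gives the space bound. $\square$

In particular, with $M=\emptyset$, joining two adjacent windows increases the cost of tasks by only $O(s)$. To cross many windows, we replace the summary at each checkpoint by a new one that has $O(s)$ clauses and whose cost does not depend on the old one. By Lemma 3.1, the costs then do not accumulate.

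Call $[a,b]$ *rising* if $\eta(t)<\theta(t')$ whenever $a<t\le t'<b$. Call it *falling* if the same holds with time reversed.

**Claim 4.3.** *Every task on a rising or falling window costs at most $\kappa+O(s)$.*

*Proof.* The definitions of tasks and homes are used symmetrically in time, so consider a nontrivial task $(a,b,v)$ on a rising window. Put $c_0=a$, and let $c_{i+1}$ minimize $\theta$ on $(c_i,b)$, until $b-1$ is reached. The last checkpoint is $b$. All checkpoints use $C=A_c$.

Consecutive checkpoints bound a window that is trivial or satisfies (E2), since

$$\eta(t)<\theta(c_{i+1})\le\theta(t')\qquad\text{for all }t,t'\in(c_i,c_{i+1}).$$

Thus Claim 4.2 advances a summary to the next checkpoint.

We now replace the summary at an interior checkpoint $c$. Let $\Theta$ be the set of the $k$ largest nodes of $A_c$. First derive and store the facts $u\in(A_c\setminus\Theta)_{<v}$ in increasing order.

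- If $h(u)\le c$, use the current summary.
- If $c<h(u)\le b$, use the task $(c,b,u)$. It satisfies (E1), because $u<\theta(c)\le\theta(t)$ for $t\in(c,b)$.
- If $h(u)>b$, then $u\in A_b$ is a hypothesis.

Next use the current summary and these facts to derive the rules

$$u\langle\Theta_{<u}\rangle\qquad\text{for }u\in\Theta_{<v}\cup\{v\}\text{ with }h(u)\le c. \tag{4.1}$$

The new facts and rules expand to $O(s)$ clauses and summarize $(c,A_c)$ at cost $O(s)$. Erase the old summary and continue. $\square$

A *valley* is a triple of times $t^-\le c\le t^+$ with $\theta(c)\le\min\{\eta(t^-),\eta(t^+)\}$. Call a window *simple* if its interior contains no valley. Splitting a nontrivial simple window at an interior time maximizing $\eta$ gives a rising window followed by a falling one. Indeed, a violation on either side would form a valley with the splitting time. So tasks on simple windows cost at most $\kappa+O(s)$.

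Return to the original task $(a_0,b_0,v)$. Put $e_0=a_0$. As long as possible, let $e_i<b_0$ be least such that $(e_{i-1},e_i]$ contains a valley $(t_i^-,c_i,t_i^+)$. The times $e_i$ divide $[a_0,b_0]$ into simple windows. Define

$$\Theta_i=\{x\in A_{c_i}:x\ge\theta(c_i)\}\cup\{x\in A_{t_i^-}\cup A_{t_i^+}:x<\theta(c_i)\},\qquad C_i=A_{c_i}\cup\Theta_i .$$

Then $|\Theta_i|\le3k$. Each $x\in C_i\setminus\Theta_i$ has its home in the simple window $[t_i^-,t_i^+]$. All hypotheses of the task $(t_i^-,t_i^+,x)$ lie in $(\Theta_i)_{<x}$, so $x$ is derivable from that set in space $\kappa+O(s)$.

Use the checkpoints $(a_0,A_{a_0})$, all the $(c_i,C_i)$, and $(b_0,A_{b_0})$. Consecutive ones satisfy the conditions of Claim 4.2 and are separated by at most two simple windows.

At $(c_i,C_i)$, replace the summary by the rules (4.1) with $\Theta=\Theta_i$ and $c=c_i$. To derive the rule for $u$, assume $(\Theta_i)_{<u}$, derive the rest of $(C_i)_{<u}$, and apply the old summary. The new rules summarize $(c_i,C_i)$ at cost $\kappa+O(s)$, since nodes outside $\Theta_i$ can be rederived as above.

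Applications of Lemma 3.1 have been nested only to constant depth, so the total cost is $\kappa+O(s)$. $\square$

## 5 Separations of Resolution and Black-White Pebbling

### 5.1 The Graph Family

Fix integers $q,\gamma\ge2$ and put

$$r=\lceil\log_2q\rceil,\qquad P_i=2^{r-i}\gamma\ \ (0\le i\le r),\qquad P=P_0,\qquad m=qP,$$

$$p=64P,\quad w=6\gamma,\quad \ell=4mp,\quad n_0=32m/\gamma,\quad n=2^r\big((r+1)n_0+2\big),\quad N=5mn/\gamma .$$

A *cell* fed by $u_1,\dots,u_k$ is a directed path on $k$ new vertices, with an edge from $u_i$ to its $i$th vertex. Its last vertex is its *head*.

**Definition 5.1 (Blocks and chains).** A *block* has $p$ external inputs and $p$ outputs. A *chain* is a sequence of blocks in which the outputs of each block are the inputs of the next. A block of level $j\ge1$ has three parts.

- The *core* $H$ is a chain of $N$ blocks of level $j-1$, attached to the inputs.
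- The *relay* $R$ has $\ell$ layers of $w$ cells. The $i$th cell of the first layer is fed only by the $i$th output of $H$. Every later cell is fed by all heads of the previous layer and all inputs of the block.
- The *buffer* $U$ has $\ell$ layers of $p$ cells. Each cell of the first layer is fed by all outputs of $H$ and all heads of the last layer of $R$. Every later cell is fed by all heads of the previous layer.

The outputs are the heads of the last layer of $U$. A block of level $0$ is just a buffer whose first layer is fed by the inputs. When a chain is considered on its own, the edges from its external inputs are omitted.

Order the vertices block by block, and within a block in the order $H,R,U$, layer by layer and cell by cell. The words "before" and "after" refer to this order.

*Column* $i$ of a block consists of column $i$ of its core and the $i$th cells of its buffer. Column $i$ of a chain is the union of column $i$ of its blocks. For $i\le w$, *track* $i$ of a block is column $i$ together with the $i$th cells of the relay. The columns are pairwise disjoint, and so are the tracks.

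A path can follow a column through the whole chain, or follow a track through $H$, $R$ and $U$. A path *spans* a chain if it contains a head from every buffer layer of each block of that chain.

Let $\Gamma$ be a chain of $n$ blocks of level $q$, and let $z$ be its last vertex. Let $D$ consist of the vertices from which $z$ is reachable, and put $G(q,\gamma)=D^{\times2}$.

**Lemma 5.2.** *The graph $G(q,\gamma)$ has indegree at most $4$, size $(q\gamma)^{O(1)}q^{O(q)}$, and black-white pebbling price $O(q\gamma)$.*

*Proof.* The graph $\Gamma$ has indegree at most $2$. We have $n,N=q^{O(1)}$, and a block has $(q\gamma)^{O(1)}$ vertices outside its core. This gives the first two claims.

To move black pebbles from the inputs of a block to its outputs, proceed as follows.

1. Put white pebbles on the $w$ vertices of the first relay layer.
2. Pebble the remaining relay layers in turn, leaving black pebbles on the last $w$ heads.
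3. Move the input pebbles through the core recursively.
4. Remove the white pebbles, whose predecessors are now pebbled.
5. Pebble the buffer layer by layer.

Only $2w$ pebbles are held during the recursive call, and the other phases use $O(p)$ pebbles. The total is $O(p+qw)=O(q\gamma)$. In $D^{\times2}$, make every move on both copies and then pebble the new sink. $\square$

### 5.2 The Lower Bound

**Definition 5.3 (Instances).** An *instance* of level $j$ consists of the following.

- A chain of level-$j$ blocks, cut off after a cell in the upper half of its last buffer. The head $z$ of this cell is the target. We write $B$ for the last block, $H,R,U$ for its parts, and $L$ for the chain of earlier blocks.
- A set $\Delta$ of *deleted* vertices, with at most $\gamma$ in $B$ and none in the cell of $z$. Terms, paths and assignments involve only undeleted vertices.
- A run $M_0,\dots,M_\tau$ in which $M_0$ has no exposed term. Here a term is *anchored* if it has a black vertex in $L$, and *exposed* if it is not anchored and has width at most $5\gamma$.

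The space of the instance is that of its run. The instance is *fresh* if it has $n$ blocks, $|\Delta|\le\gamma$ and $M_0=\emptyset$.

We obtain new runs by *restriction*. Let $G'$ consist of consecutive blocks of the chain or of $H$, cut off after a cell with head $z'$, and let $\Delta'\supseteq\Delta\cap G'$. Let $\rho$ assign values to all undeleted vertices outside $G'-\Delta'$, so that its false vertices form a path from a successor of $z'$ to $z$. The set $M|_\rho$ is obtained by discarding the terms killed by $\rho$ and forgetting the assigned vertices in the others.

Every world of $G'-\Delta'$ with target $z'$ extends by $\rho$ to a world whose path starts at the same vertex. Hence, if $\rho$ turns a term of $M_{t'}$ into the empty term, restricting an interval $[t,t']$ gives a run. As before, we keep only the empty term in its last set.

From now on we assume:

$$m(15/16)^\gamma<1,\quad\text{or all terms have width less than }\gamma. \tag{5.1}$$

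In the second case every application of Lemma 3.3 below is vacuous. Restrictions preserve (5.1).

**Proposition 5.4.** *Every fresh instance of level $j\le q$ has space greater than $jP$.*

*Proof of Theorem 1.4.* Take $\gamma=\lfloor s/(Cq)\rfloor$ for a large constant $C$, so that Lemma 5.2 gives price at most $s$ and the stated size. We have $m\le s^2$. If $\epsilon$ is small, then $\gamma\ge22\log_2s$, which gives (5.1). By Lemma 3.2, a refutation yields a fresh instance on $\Gamma$, in which vertices outside $D$ are never mentioned. Its space exceeds $qP\ge q^2\gamma=\Omega(qs)$. $\square$

*Proof of Theorem 1.6.* Take $\gamma=K+2$, $q=\Theta(s)$ and $f=\oplus$. In a $(\mu,K)$-bounded pebbling of $G(q,\gamma)$, replace each rule by its at most $4^{K+1}$ substituted clauses. Each move either adds axioms of one vertex or is logically sound. So the proof of Lemma 3.2 gives a fresh instance, and all its terms have width less than $\gamma$. Hence $4^{K+1}\mu>qP=\Omega(s^2)$. $\square$

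The proposition rests on the following lemma.

**Lemma 5.5.** *Let $1\le j\le q$, and assume Proposition 5.4 for level $j-1$. Consider an instance of level $j$ and space $\sigma\le jP$.*

*(a) We have $\sigma>(j-1)P$.*

*(b) Suppose that the instance has at least $(r+1)n_0+2$ blocks and that $|\Delta|\le21P$. Then for some $g\ge\gamma$ there is an instance of level $j$ with space at most $\sigma-g$, at most $|\Delta|+20g$ deleted vertices, and at most $(r+1)n_0+1$ fewer blocks.*

*Proof of Proposition 5.4.* Use induction on $j$. At level $0$ there are worlds whose paths start at different vertices. They cannot all become covered in one step, so the space is positive.

Suppose that a fresh instance of level $j\ge1$ has space at most $jP$. Apply Lemma 5.5(b) repeatedly until the numbers $g$ sum to at least $P$. This takes at most $P/\gamma=2^r$ applications. Before each one, $|\Delta|\le\gamma+20P\le21P$, and enough blocks remain by the choice of $n$. The final instance has space at most $(j-1)P$, contradicting Lemma 5.5(a). $\square$

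### 5.3 Proof of Lemma 5.5

Note that $|M_t|\le m$ for all $t$, so Lemma 3.3 applies to each of these sets.

**Step 1: An interval with many exposed terms.** Call a time $t$ *quiet* if $M_t$ has fewer than $\gamma$ exposed terms. For such $t$, apply Lemma 3.4 to those terms. It gives a set $S_t$ of fewer than $\gamma$ vertices and classifies paths as open or shut at time $t$.

**Claim 5.6.** *There are quiet times $a<b$ with no quiet time between them, a cell $c$ of $U$ outside its first layer and disjoint from $\Delta\cup S_a\cup S_b$, and a path $Q$ from the head of $c$ to $z$ that is open at $a$ and shut at $b$.*

*Proof.* We construct $(a_i,b_i,c_i,Q_i)$ with all these properties, except that quiet times may lie between $a_i$ and $b_i$. For each such time $t$, the set $S_t$ will meet all of $c_0,\dots,c_{i-1}$. Start with $a_0=0$, $b_0=\tau$, the cell $c_0$ of $z$, and the one-vertex path $Q_0=(z)$. Here $S_0=S_\tau=\emptyset$.

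Each cell without deleted vertices in the layer before $c_i$ gives an extension of $Q_i$ that starts at its head and passes through $c_i$. If $t$ is quiet and $S_t$ misses $c_i$, then fewer than $\gamma$ of these extensions differ in kind from $Q_i$. This applies at $a_i$ and $b_i$.

Let $a_{i+1}$ be the last quiet time in $[a_i,b_i)$ at which fewer than $\gamma$ extensions are shut. Let $b_{i+1}$ be the first later quiet time at which fewer than $\gamma$ are open. At any quiet time $t$ strictly between them, at least $\gamma$ extensions are of each kind, so $S_t$ meets $c_i$.

Since $p>5\gamma$, some extension is open at $a_{i+1}$, is shut at $b_{i+1}$, and starts in a cell disjoint from $\Delta\cup S_{a_{i+1}}\cup S_{b_{i+1}}$. It defines $Q_{i+1}$ and $c_{i+1}$. After $\gamma$ rounds no quiet time can remain in between, because $|S_t|<\gamma$. $\square$

**Step 2: Crossing the core.** Put $F=S_a\cup S_b$. Call a path *regular* if it ends with $Q$ and otherwise avoids $F$. Every regular path is shut at time $b$.

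Since $Q$ is open at $a$, some assignment to $S_a$ that is false exactly on $Q\cap S_a$ kills all exposed terms of $M_a$. Extend it by true values to all of $L$. By Lemma 3.3, we can do this so as to kill every term of $M_a$ that mentions at least $\gamma$ vertices of $L\setminus S_a$. Call the result $\alpha$. It also kills the anchored terms. Thus every term of $M_a$ not killed by $\alpha$ mentions more than $3\gamma$ vertices of $B\setminus S_a$.

Call a term *crossing* if

- it mentions at most $2\gamma$ vertices of $B$,
- it has no black vertex in $H$, and
- it covers a world that extends $\alpha$ and whose path is regular and spans $H$.

No term of $M_a$ is crossing, but some term of $M_b$ is. To see the latter, follow a track avoiding $F\cup\Delta$ from its beginning to the layer before $c$, and continue through $c$ and $Q$. A world on this path that extends $\alpha$ is covered by a term of $M_b$ mentioning only vertices of $S_b$. Those that lie in $H$ are true in this world, so they are not black.

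Let $t_1\in(a,b]$ be the first time at which a crossing term $T_1$ is present, with witnessing world $\omega$. Each term of $M_a$ not killed by $\alpha$ mentions at least $\gamma$ vertices of $B\setminus S_a$ that $T_1$ does not mention. Apply Lemma 3.3 with these vertices designated.

Mark one killer for each such term. Also mark all vertices of $B$ that lie in $\Delta\cup S_a$ or are mentioned by $T_1$. There are at most $m+4\gamma\le5m$ marks. The core consists of $5m/\gamma$ consecutive chains of $n$ blocks, and one of them contains at most $\gamma$ marks.

In the upper half of the last buffer of that chain, choose an unmarked cell whose head $z'$ lies on the path of $\omega$. Cut the chain off there to obtain $G'$, and let $\Delta'$ be the set of marks in $G'$.

Choose $\rho$ to be false exactly on the part of the path of $\omega$ after $z'$. Let it extend $\alpha$, use the values from Lemma 3.3 on the killers, and not kill $T_1$. The last requirement can be met because $T_1$ has no black vertex in $H$.

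Now $\rho$ kills all of $M_a$ and turns $T_1$ into the empty term. Restricting $[a,t_1]$ therefore gives a fresh instance of level $j-1$. By assumption, there is a time $t^*\in(a,t_1)$ at which more than $(j-1)P$ terms survive $\rho$. This proves part (a). It also shows that $\alpha$ kills fewer than $P$ terms of $M_{t^*}$.

**Step 3: Fixing the last block.** Assume now the hypotheses of part (b). For each term of $M_{t^*}$ that $\alpha$ kills at a vertex of $L$, choose one such vertex. These vertices form a set $\Phi$ with $|\Phi|<P$. Put $F'=F\cup\Phi$, so that $|\Delta\cup F'|<24P$.

Choose a column of $L$ avoiding $\Delta\cup F'$, and let $x$ be its output. Choose a track of $B$ avoiding $\Delta\cup F$. On it, choose a relay cell $\xi$ outside the first layer that is not mentioned by any term of $M_{t^*}$ with at most $2\gamma$ vertices in $B$. This is possible because $\ell>2\gamma m+1$.

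Consider the path that enters $\xi$ from $x$, follows the track to the layer before $c$, and continues through $c$ and $Q$. Let $\beta$ be an assignment to $B$ that is false exactly on this path and agrees with $\alpha$ on $S_a\cap B$. By Lemma 3.3, we may require that $\beta$ kills every term of $M_{t^*}$ with more than $2\gamma$ vertices in $B$.

**Claim 5.7.** *Every term of $M_{t^*}$ is killed by $\beta$, or by $\alpha$ at a vertex of $\Phi$.*

*Proof.* A counterexample $T$ is killed by neither $\alpha$ nor $\beta$, and mentions at most $2\gamma$ vertices of $B$. It has no black vertex in $H$, since $\beta$ is true there.

As $w=6\gamma$, some track avoids $\Delta$, $F$ and all vertices mentioned by $T$. Change the beginning of the false path of $\beta$ so that it follows this track to the layer before $\xi$ and then enters $\xi$. Only vertices of this track and of $\xi$ change their values, and $T$ mentions none of them. Together with $\alpha$, this gives a world showing that $T$ is crossing. This contradicts $a<t^*<t_1$. $\square$

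**Step 4: Descending to an earlier block.** Put $M'_t=M_t|_\beta$. These are sets of terms on $L$, with target $x$. Call such a term *relevant* if it covers a world whose path spans $L$ and avoids $F'$.

**Claim 5.8.** *Let $T$ have width at most $16P$. Let $c'$ be a cell in the buffer of a block of $L$, outside its first layer, disjoint from $\Delta\cup F'$ and not mentioned by $T$. Suppose that $T$ has no black vertex before $c'$. Suppose also that $T$ is not killed by some assignment to the vertices after $c'$ whose false vertices form a path avoiding $F'$ from a successor of the head of $c'$ to $x$. Then $T$ is relevant.*

*Proof.* Since $p>40P$, some column avoids $\Delta$, $F'$ and the vertices mentioned by $T$. Follow it to the layer before $c'$, enter $c'$, and continue along the given path. All other vertices before $c'$ can receive true values allowed by $T$. $\square$

Immediately before the last block of $L$, take consecutive groups $Z_0,\dots,Z_r$, in this order, of $n_0$ blocks each. Call $t\in[t^*,b)$ an *$i$-start* if there is a set $\Phi_i\subseteq\Phi$ with $|\Phi_i|\le P_i$ such that every relevant term of $M'_t$

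- is killed by $\alpha$ on $\Phi_i$, or
- has a black vertex before $Z_i$, or
- has width greater than $16P_i$.

By Claim 5.7, $t^*$ is a $0$-start. Choose the largest $i\le r$ for which an $i$-start exists. Fix one, say $t_0$, together with its set $\Phi_i$.

Call a term *final* if it is relevant, is not killed by $\alpha$ on $\Phi_i$, has no black vertex in or before $Z_i$, and has width at most $8P_i$. No term of $M'_{t_0}$ is final.

Some term of $M'_b$ is final. Indeed, take a world along the column of $x$ that agrees with $\alpha$ on $\Phi_i$. Together with $\beta$ it has a regular path, so it is covered by a term of $M_b$ mentioning only vertices of $S_b$. The restriction of this term is final, since the world is true on $S_b\cap L$.

Let $t'\in(t_0,b]$ be the first time at which a final term $T'$ is present. Let $\omega'$ be a world witnessing its relevance.

*The new instance.* Mark $\Delta$, $\Phi_i$, the vertices mentioned by $T'$, and the first black vertex of every term of $M'_{t_0}$ that has one. There are at most $31m$ marks, so some block $B'$ of $Z_i$ contains at most $\gamma$ of them.

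In the upper half of the buffer of $B'$, choose a cell whose head $z'$ is on the path of $\omega'$. We require that it is unmarked, avoids $F'$, and is not mentioned by any term of $M'_{t_0}$ of width at most $16P$. Such a cell exists because $\ell/2=128mP$.

Let $G'$ be $L$ cut off after this cell. Let $\Delta'$ consist of the vertices of $G'$ that lie in $\Delta\cup\Phi_i$, are mentioned by $T'$, or are marked and lie in $B'$. Then $|\Delta'|\le|\Delta|+10P_i$, and at most $\gamma$ of these vertices lie in $B'$.

Choose a restriction $\rho'$ that is false exactly on the path of $\omega'$ after $z'$, agrees with $\alpha$ on $\Phi_i$, and does not kill $T'$. This is possible because $T'$ is final. On the remaining vertices after $z'$, use Lemma 3.3 to kill every term of $M'_{t_0}$ that mentions at least $\gamma$ of them.

Restricting $[t_0,t']$ by $\rho'$ gives a run. To check that it is an instance, let $T\in M'_{t_0}$ survive $\rho'$. We show that its restriction is not exposed.

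- If $T$ has width greater than $16P_i$, its restriction has width greater than $16P_i-9P_i-2\gamma\ge5\gamma$.
- If $T$ has a black vertex in $G'$, its first black vertex is marked and is not in $\Delta'$. That vertex therefore lies before $B'$, and the restriction is anchored.
- Otherwise, Claim 5.8 applied to the cell of $z'$ shows that $T$ is relevant. This contradicts the choice of $t_0$ and $\Phi_i$.

*The saving in space.* Let $t\in[t_0,t')$, so that $M'_t$ has no final term.

Suppose first that $i<r$. If $\alpha$ killed at most $P_i/2=P_{i+1}$ terms of $M'_t$ on $\Phi_i$, we could keep one killing vertex for each of them to form $\Phi_{i+1}$. Every other relevant term, not being final, has a black vertex before $Z_{i+1}$ or width greater than $8P_i=16P_{i+1}$. Then $t$ would be an $(i+1)$-start, contrary to the maximality of $i$. Hence $\rho'$ kills at least $g=P_i/2\ge\gamma$ terms of $M'_t$.

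Suppose now that $i=r$. Since $a<t<b$, the set $M_t$ contains at least $\gamma$ exposed terms. Assume that one of them survives both $\beta$ and $\rho'$. Its restriction $T$ to $L$ has no black vertex and has width at most $5\gamma\le8P_r$.

The false path of $\rho'$ passes through every layer of the last buffer of $L$. So it meets a cell there, outside the first and last layers, that avoids $\Delta\cup F'$ and is not mentioned by $T$. By Claim 5.8, $T$ is relevant and hence final, a contradiction. Thus $\beta$ and $\rho'$ together kill at least $g=\gamma=P_r$ terms of $M_t$.

In both cases the new instance has space at most $\sigma-g$, and $10P_i\le20g$. It has at most $(r+1)n_0+1$ fewer blocks. This proves part (b). $\square$

## 6 Concluding Remarks

Theorems 1.3 and 1.4 determine the worst-case clause space in terms of the black-white pebbling price. They do not determine the total space, because the simulation in Section 4 carries assumptions through the recursion and creates wide clauses. For bounded indegree, the worst-case total space lies between $\Omega(s^2/\log s)$ and $O(s^2)$.

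**Open Question 1.** *What is the worst-case total space of refuting $Peb_G[f]$ when $G$ has bounded indegree and $\textit{BW-Peb}(G)=s$?*

Clause space can be asymptotically smaller than the black price by [Nor10], and asymptotically larger than the black-white price by Theorem 1.4. Neither game therefore characterizes it.

**Open Question 2.** *Is there a natural pebble game whose price equals $Sp(Peb_G[\oplus]\vdash0)$ up to a constant factor for all graphs of bounded indegree?*
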